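\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\nn}{\mathbf n}
\newcommand{\xxi}{\boldsymbol\xi}
\newcommand{\one}{\mathbf 1}

\title{Time-band limiting and differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem addressed here is to determine the pairs $(A,B)$ of bounded regions of $\R^d$ for which Slepian's operator, which limits a function to $A$ and its Fourier transform to $B$, commutes with a non-scalar differential operator. No bound is imposed on the order. For every $d$, such an operator has polynomial coefficients and satisfies a boundary equation on each side of the Fourier transform. For $d=2$ we determine when these equations can be solved. Apart from certain products and rotation invariant pairs, the only solutions are two ellipses, and two triangles with pairwise perpendicular sides. In each case an operator of order at most two exists. The triangles appear to be new, and they extend to simplices of any dimension.
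\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Content of the paper}

Given bounded open sets $A,B\subset\R^d$, consider the operator on $L^2(A)$ defined by
\begin{equation}\label{eq.K}
Kg(\xx)=\int_A\kappa(\xx-\xx')g(\xx')\,d\xx',\qquad
\kappa(\zz)=(2\pi)^{-d}\int_Be^{i\zz\cdot\xxi}\,d\xxi .
\end{equation}
For which $A$ and $B$ does $K$ commute with a differential operator other than a constant?

The eigenfunctions of $K$ are the functions with spectrum in $B$ that are best concentrated in $A$. For two intervals, Slepian and Pollak \cite{SP} identified them as prolate spheroidal wave functions by means of a commuting operator of order two. Slepian \cite{S64} did the same for two balls, and later described the commutation as a lucky accident \cite{S83}. It matters in practice, because the eigenvalues of $K$ cluster at $0$ and $1$ and this makes direct diagonalization ill conditioned.

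The question of which other geometries share this property goes back at least to Gr\"unbaum, who gave counterexamples \cite{G81}, and to Gr\"unbaum, Longhi and Perlstadt \cite{GLP}. In dimension one, the convolution kernels that commute with an operator of order two are known \cite{Mor,GH}. Regions bounded by quadrics are treated in \cite{FL}, and general planar regions are handled numerically in \cite{SW}. We know of no earlier classification in dimension $d\ge2$, even for operators of order two.

We give the classification in the plane, for operators of any order (Theorem~\ref{thm.main}). For convex sets it says that a commuting operator exists exactly in the following cases:
\begin{itemize}
\item $A$ and $B$ are ellipses;
\item $A$ and $B$ are parallelograms, with the sides of $B$ perpendicular to those of $A$;
\item $A$ and $B$ are triangles, with the sides of $B$ perpendicular to those of $A$.
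\end{itemize}
Thus there is no commuting operator for a square and a disk, nor for a half-disk or a hexagon paired with any region. To our knowledge the third case has not been noticed before. We construct its operator explicitly, for simplices of every dimension (Theorem~\ref{thm.simplex}). We do not obtain a classification for $d\ge3$.

\subsection{The general problem}

The usual way to construct a commuting operator is to look for one with polynomial coefficients that commutes with each of the two cut-offs separately; see \cite{Wal}, and \cite{CY} for a general bispectral version. The operators found in \cite{CY} can have order greater than two, so a classification should not restrict the order. Nor should it assume that the coefficients are polynomials. Our first step is to prove that every commuting operator does arise in this way.

The method we then follow is that of Bakry, Orevkov and Zani \cite{BOZ}, who classified the planar domains whose orthogonal polynomials are eigenfunctions of a diffusion operator. Their idea is that the absence of boundary terms is a divisibility condition on the coefficients. Such a condition holds on the whole complexified boundary. It bounds the degree of this curve and constrains its branches at infinity.

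Two additions are needed here. First, since the order is arbitrary, we replace the determinant of the metric by the invariants of a binary form. Second, there are now two curves, and the branches at infinity of each one constrain the principal symbol attached to the other. This interaction leaves only three of the eleven types of domain found in \cite{BOZ}. Their list is not used in the proof.

Section~\ref{sec.general} reduces the problem to algebra in any dimension. Section~\ref{sec.plane} shows that our list is exhaustive in the plane. Section~\ref{sec.models} gives the operators, together with models in higher dimension.

\section{Differential operators associated with time-band limiting}\label{sec.general}

\subsection{Dimension 1}

For $A=(-1,1)$ and $B=(-c,c)$ the commuting operator is $\partial_x(1-x^2)\partial_x-c^2x^2$. Its leading coefficient vanishes at the ends of $A$. The following lemma gives the corresponding fact in higher order. The same exponent appears in the Bochner--Krall problem, for which see \cite{BRS} and the recent solution \cite{CS}.

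\begin{lemma}\label{lem.1d}
Let $L=\sum_{a\le n}b_a(t)\partial_t^a$ have holomorphic coefficients near $0$. If the coefficients of $[L,\log t]$ have no pole at $0$, then $t^{\lceil n/2\rceil}$ divides $b_n$.
\end{lemma}

\begin{proof}
Write $Lt^s=\sum_{r\le n}I_r(s)t^{s-r}$. Here $\deg I_r\le n$, and the coefficient of $s^n$ in $I_r$ is the coefficient of $t^{n-r}$ in $b_n$. Differentiation in $s$ gives $[L,\log t]t^s=\sum I_r'(s)t^{s-r}$. Neither series has a pole when $s=0,1,2,\dots$. Hence $I_r$ has double zeros at $0,\dots,r-1$, and $I_r=0$ for $2r>n$.
\end{proof}

\subsection{General setting}

\begin{definition}
A \emph{region} is a nonempty bounded open subset of $\R^d$ that has finitely many components and equals the interior of its closure.
\end{definition}

Let $A$ and $B$ be regions. If $\Lambda$ is a compactly supported distribution, then $\kappa*\Lambda$ and $\hat\Lambda$ are entire. Therefore
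\begin{equation}\label{eq.unique}
\kappa*\Lambda=0\text{ on a nonempty open set}\quad\Longrightarrow\quad\Lambda=0.
\end{equation}
In particular the compact self-adjoint operator $K$ is injective. Its eigenspaces are finite dimensional and consist of restrictions of entire functions.

\begin{definition}[TBL problem]
A \emph{commuting operator} for $(A,B)$ is a differential operator $D$ of finite order, with smooth square integrable complex coefficients on $A$, that maps each eigenspace of $K$ into itself. The pair $(A,B)$ is a \emph{solution of the time-band limiting (TBL) problem} if it has a non-scalar commuting operator.
\end{definition}

We write $D^t$ for the formal transpose. We say that $D$ commutes with $\one_A$ if $D(\one_Ag)=\one_ADg$ as distributions, for all $g\in C^\infty(\R^d)$. To an operator $D$ with polynomial coefficients we associate an operator $D'$ in the variable $\xxi$:
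\begin{equation}\label{eq.dual}
D=\sum c_{\alpha\beta}\,\xx^\alpha(-i\partial_\xx)^\beta,\qquad
D'=\sum c_{\alpha\beta}\,\xxi^\beta(-i\partial_{\xxi})^\alpha .
\end{equation}
The map $D\mapsto D'$ reverses products. It satisfies $De^{i\xx\cdot\xxi}=D'e^{i\xx\cdot\xxi}$ and $D^te^{-i\xx\cdot\xxi}=(D')^te^{-i\xx\cdot\xxi}$.

\begin{theorem}\label{thm.reduction}
An operator $D$ is a commuting operator for $(A,B)$ if and only if it has polynomial coefficients, $D$ commutes with $\one_A$, and $D'$ commutes with $\one_B$.
\end{theorem}

\begin{proof}
{\bf Necessity.}
{\it Step 1.} The eigenfunctions of $K$ span a dense subspace of $C^\infty(\R^d)$. Indeed, if a compactly supported distribution $\Lambda$ annihilates them, then $\langle\Lambda,\kappa(\cdot-\xx')\rangle=0$ for $\xx'\in A$, so $\Lambda=0$ by \eqref{eq.unique}. By continuity, $DKg=KDg$ for all $g\in C^\infty(\R^d)$. Taking $g\in C_c^\infty(A)$, we obtain
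\begin{equation}\label{eq.kernel}
D_\xx\,\kappa(\xx-\xx')=D^t_{\xx'}\,\kappa(\xx-\xx'),\qquad \xx,\xx'\in A.
\end{equation}
Let $m$ be the order of $D$. Let $\mathcal W$ be the space of all operators of order at most $m$, with smooth coefficients on $A$, that satisfy \eqref{eq.kernel}. Applying $\partial_{x_j}+\partial_{x'_j}$ shows that $\mathcal W$ is stable under the commuting maps $[\partial_j,\cdot\,]$.

{\it Step 2.} Assume $0\in A$. We claim that $M\in\mathcal W$ is zero if its coefficients vanish to order $2m+1$ at $0$. For a polynomial $q$ put
\[
Tq(\xxi)=q(-i\partial_\xx)Me^{i\xx\cdot\xxi}\big|_{\xx=0},\qquad
\tilde Tq(\xxi)=q(i\partial_\xx)M^te^{-i\xx\cdot\xxi}\big|_{\xx=0}.
\]
The coefficients of $M$ and $M^t$ vanish to order $m+1$, so $T$ and $\tilde T$ both lower the degree strictly. Differentiating \eqref{eq.kernel} at the origin gives
\[
\int_B(Tq_1)\,q_2=\int_Bq_1\,\tilde Tq_2 .
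\]
Let $q_1,q_2$ belong to a real basis of orthogonal polynomials on $B$. The left side vanishes if $\deg q_1\le\deg q_2$, and the right side if $\deg q_2\le\deg q_1$. Hence $\tilde T=0$. Differentiating \eqref{eq.kernel} in $\xx'$ alone now gives $\int_Bq(\xxi)Me^{i\xx\cdot\xxi}d\xxi=0$ for all $q$ and all $\xx\in A$. Thus $M=0$, and in particular $\dim\mathcal W<\infty$.

{\it Step 3.} Consider a joint eigenvector of the maps $[\partial_j,\cdot\,]$ in $\mathcal W$, with eigenvalue $\lambda\in\C^d$. On some ball it equals $e^{\lambda\cdot\xx}q(-i\partial)$ with $q\ne0$. Then \eqref{eq.kernel} and analytic continuation give
\[
e^{\lambda\cdot\zz}\int_Bq(\xxi)e^{i\zz\cdot\xxi}d\xxi=\int_Bq(\xxi+i\lambda)e^{i\zz\cdot\xxi}d\xxi .
\]
A nonzero entire function $F$ of exponential type that is bounded on $\R$ satisfies $\int_\R|\log|F(s)||\,(1+s^2)^{-1}ds<\infty$ \cite[Ch.~III]{Koo}. Apply this to both integrals on a generic real line through $0$. It follows that $\lambda=i\mu$ with $\mu$ real. Fourier inversion gives $\overline B+\mu=\overline B$, so $\mu=0$.

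The maps $[\partial_j,\cdot\,]$ are therefore nilpotent on $\mathcal W$. So $D$ agrees near $0$ with an operator with polynomial coefficients. That operator satisfies \eqref{eq.kernel} on $\R^d\times\R^d$ by analyticity, and it equals $D$ on all of $A$ by Step~2.

{\it Step 4.} Equation \eqref{eq.kernel} now says that $\int_B(D'g)h=\int_Bg\,(D')^th$ for exponentials $g$ and $h$. By density this is equivalent to the commutation of $D'$ with $\one_B$. Equation \eqref{eq.kernel} also gives
\begin{equation}\label{eq.comm}
DKg-KDg=\kappa*\big(D(\one_Ag)-\one_ADg\big)\quad\text{on }A .
\end{equation}
Hence $D$ commutes with $\one_A$, by \eqref{eq.unique}.

{\bf Sufficiency.} The condition on $D'$ gives \eqref{eq.kernel}, hence \eqref{eq.comm}. The condition on $D$ then gives $DKg=KDg$ for all smooth $g$, in particular for the eigenfunctions.
\end{proof}

\begin{remark}\label{rem.sym}\rm
The set of solutions is invariant under separate translations of $A$ and $B$, under $B\mapsto-B$, and under the \emph{linear changes} $(A,B)\mapsto(GA,(G^t)^{-1}B)$ with $G\in GL_d(\R)$. By Theorem~\ref{thm.reduction} it is also invariant under the exchange of $A$ and $B$. The conditions of that theorem pass to the formal adjoint, since $(D^*)'=(D')^*$. So every solution has a formally self-adjoint non-scalar commuting operator.
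\end{remark}

An irreducible real polynomial $f$ is a \emph{boundary factor} of $A$ if, near some real point where $f=0$ and $df\ne0$, the set $A$ coincides with one side of $\{f=0\}$. Such an $f$ is irreducible over $\C$. For a diffusion operator, the next statement is the boundary equation of \cite{BOZ}.

\begin{proposition}[Boundary equation]\label{prop.log}
If $D$ has polynomial coefficients and commutes with $\one_A$, then $[D,\log f]$ has polynomial coefficients for every boundary factor $f$ of $A$.
\end{proposition}

\begin{proof}
For a polynomial $g$ we have $D(g\log f)=(Dg)\log f+R$, where $R\in\C[\xx,1/f]$. Use $t=f$ as a local coordinate at the given point, and subtract the boundary values of this identity at $t+i0$ and $t-i0$. The jump of $\log t$ is $2\pi i\one_{t<0}$, which commutes with $D$. Thus $R$ has no jump. For $j\ge1$ the jump of $t^{-j}$ is a nonzero multiple of $\delta^{(j-1)}(t)$. Hence $R$ has no pole along $f=0$, and it is a polynomial.
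\end{proof}

\section{The solutions in dimension 2}\label{sec.plane}

Our main result is the following. The words ellipse and triangle refer to interiors when applied to regions.

\begin{theorem}\label{thm.main}
A pair of regions $A,B\subset\R^2$ solves the TBL problem if and only if one of the following holds.
\begin{enumerate}
\item $A$ and $B$ are ellipses.
\item $A$ and $B$ are triangles, and each side of $B$ is perpendicular to a side of $A$.
\item After a linear change, $A=I\times E$ and $B=J\times F$, where $I,J$ are intervals and $E,F$ are regions of $\R$.
\item After a linear change and translations, $A$ and $B$ are invariant under all rotations about the origin.
\end{enumerate}
In each case there is a non-scalar commuting operator of order at most two.
\end{theorem}

The operators are constructed in Section~\ref{sec.models}. The present section proves necessity.

Write $\xx=(x,y)$ and $\xxi=(\xi,\eta)$. Fix a non-scalar, formally self-adjoint commuting operator $D$ as in \eqref{eq.dual}. Let $m$ and $l$ be the orders of $D$ and $D'$. Their principal symbols
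\[
\sigma_A=\sum_{|\beta|=m}c_{\alpha\beta}\xx^\alpha\xxi^\beta,\qquad
\sigma_B=\sum_{|\alpha|=l}c_{\alpha\beta}\xx^\alpha\xxi^\beta
\]
are real. Exchanging $A$ and $B$ if necessary, we assume $l\le m$, so that $m\ge1$. We show in Section~\ref{sub.degree} that $l=m$, which restores the symmetry.

\subsection{A local study of the principal symbol}

A \emph{symbol of order $m$} is a complex polynomial $\sigma(\xx,\xxi)$ that is homogeneous of degree $m$ in $\xxi$. Its \emph{degree} is its degree in $\xx$. Thus $\deg\sigma_A\le l\le m$.

\begin{definition}
Let $C\subset\C^2$ be an algebraic curve. A symbol $\sigma$ of order $m$ is \emph{admissible along $C$} if the following holds whenever $(t,u)$ are local holomorphic coordinates in which an irreducible component of $C$ is $\{t=0\}$. Writing $\xi\,dx+\eta\,dy=\tau\,dt+\omega\,du$, one has
\begin{equation}\label{eq.adm}
\sigma=\sum_{a=0}^mQ_a(t,u)\,\tau^a\omega^{m-a},\qquad t^{\lceil a/2\rceil}\mid Q_a .
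\end{equation}
\end{definition}

The symbol $\sigma_A$ is admissible along the zero set of every boundary factor. To see this, write $D=\sum_bL_b\partial_u^b$, where $L_b$ differentiates in $t$ only and has order at most $m-b$. By Proposition~\ref{prop.log} no $[L_b,\log t]$ has a pole, so Lemma~\ref{lem.1d} applies.

\begin{lemma}\label{lem.local}
Let $\sigma$ be admissible along $C$, of order $m$. Let $P$ be a smooth point of a component of $C$, with tangent vector $\mathbf e$.
\begin{enumerate}
\item[\rm(a)] The form $\sigma(P,\xxi)$ is a multiple of $(\mathbf e\cdot\xxi)^m$.
\item[\rm(b)] Let $\mathbf e\cdot\xxi=0$ with $\xxi\ne0$. Take affine coordinates $(s,r)$ centered at $P$, with $s=\xxi\cdot(\xx-P)$. Then $\sigma(\cdot,\xxi)$ contains only monomials $s^jr^k$ with $2j+k\ge m$.
\item[\rm(c)] If a second component is smooth at $P$ and crosses the first transversally, then $\sigma(\cdot,\xxi)$ vanishes at $P$ to order at least $m/2$, for every $\xxi$.
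\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $t=0$ in \eqref{eq.adm}. For (b), give $s$ and $r$ the weights $2$ and $1$. Then $t$ has weighted order at least $2$, and $\omega=\partial_us$ vanishes at $P$. For (c), take the second component as $\{u=0\}$. Then $t^{\lceil a/2\rceil}u^{\lceil(m-a)/2\rceil}$ divides $Q_a$.
\end{proof}

Call $\sigma$ \emph{degenerate} if $\sigma(\xx,\cdot)$ is a multiple of the $m$-th power of a linear form for every $\xx$. It is enough to check this for $\xx$ in an open set.

\begin{lemma}\label{lem.alg}
The boundary of $A$ lies on an algebraic curve. If $\sigma_A$ is degenerate, then it has one of two types, up to a constant factor and in suitable real affine coordinates.
\begin{enumerate}
\item[\rm(R)] $\sigma_A=(x\eta-y\xi)^m$, and $A$ is rotation invariant.
\item[\rm(S)] $m$ is even, $\sigma_A=(f\xi^2)^{m/2}$, and $A=\{f<0,\ y\in E\}$. Here $f$ is a quadratic polynomial in which $x^2$ has coefficient $1$, and $E$ is a finite union of intervals.
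\end{enumerate}
\end{lemma}

\begin{proof}
The terms of order $m-1$ in $[D,\one_A]=0$ show that each vector field $\nabla_{\xxi}\sigma_A(\cdot,\xxi)$ annihilates $\one_A$. If $\sigma_A$ is not degenerate, these fields span the plane outside an algebraic curve. That curve then contains $\partial A$.

If $\sigma_A$ is degenerate, Gauss's lemma gives $\sigma_A=c\,(v_1\xi+v_2\eta)^m$ with $c,v_1,v_2\in\R[x,y]$ and $v_1,v_2$ coprime. The field $v=(v_1,v_2)$ annihilates $\one_A$ where $cv\ne0$, and $\deg c+m\deg v\le m$.

If $\deg v=1$, then $c$ is constant and the affine flow of $v$ preserves $A$. It preserves the barycenter and the covariance matrix of $A$. This gives type (R), and $\partial A$ consists of finitely many circles.

If $v$ is constant, take $v=(1,0)$. Cut the plane by finitely many horizontal lines into strips in which $\{c=0\}$ consists of disjoint graphs $x=\phi_j(y)$. In each piece cut out by these graphs, $A$ is given by a condition $y\in E_j$ with $E_j$ open. The set $E_j$ is empty for the two outer pieces. The boundaries of the $E_j$ are nowhere dense, so some thinner strip meets $A$ in a nonempty union of full pieces and of graphs between them.

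The leftmost and rightmost sides of this union lie on one or two boundary factors, whose product we call $f$. Then $\deg_xf\ge2$, and $f^{\lceil m/2\rceil}$ divides $c$ by \eqref{eq.adm}. Hence $m$ is even, $\deg f=2$, and $c$ is a constant multiple of $f^{m/2}$. This gives type (S), with $E$ the projection of $A$.
\end{proof}

We denote by $C_A\subset\C^2$ the Zariski closure of $\partial A$, and by $f_A$ its reduced equation. Since $A$ is the interior of its closure, every irreducible factor of $f_A$ is a boundary factor. So $\sigma_A$ is admissible along $C_A$.

\subsection{The degree of an admissible symbol}\label{sub.degree}

We shall use the following remark, obtained by comparing coefficients of $XY^{m-1}$:
\begin{equation}\label{eq.even}
\sum_jc_jX^{2j}Y^{m-2j}=c\,(Y+\lambda X)^m
\quad\Longrightarrow\quad c\lambda=0\ \text{ and }\ c_j=0\ \text{ for }j\ge1 .
\end{equation}

\begin{lemma}\label{lem.tangents}
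Let $\sigma$ be admissible along $C$, of order $m\ge1$ and degree at most $m$. Suppose that two distinct level lines of $\xx\mapsto\xxi\cdot\xx$ are tangent to $C$ at smooth points. Choose affine coordinates $(s,r)$ in which these lines are $s=\pm1$ and the points are $(\pm1,0)$. Then
\begin{equation}\label{eq.pencil}
\sigma(\cdot,\xxi)=\sum_{0\le j\le m/2}c_j\,(1-s^2)^jr^{m-2j}
\end{equation}
with constants $c_j$. If $C$ has three such tangents for generic $\xxi$, then $\sigma$ is degenerate.
\end{lemma}

\begin{proof}
The coefficient of $r^k$ has degree at most $m-k$ in $s$. By Lemma~\ref{lem.local}(b) it is divisible by $(1-s^2)^{\lceil(m-k)/2\rceil}$. This gives \eqref{eq.pencil}.

On a third tangent $s=s_3$, with point of contact $(s_3,r_3)$, the same lemma shows that $\sigma(\cdot,\xxi)$ is a multiple of $(r-r_3)^m$. By \eqref{eq.even}, $\sigma(\cdot,\xxi)=c_0r^m$. If this holds for generic $\xxi$ and $\sigma\ne0$, Gauss's lemma gives $\sigma=c(\xxi)v(\xx,\xxi)^m$, where $c$ and $v$ are polynomials and $v$ is affine in $\xx$. The line $v(\cdot,\xxi)=0$ contains the points of contact, which sweep out a curved arc. So $v$ depends on $\xxi$. Hence $v$ is linear in $\xxi$ and $c$ is constant.
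\end{proof}

\begin{lemma}\label{lem.triangle}
Let $\sigma\ne0$ be of order $m\ge1$ and admissible along the three side lines of a triangle. Then $\deg\sigma\ge m$. If $\deg\sigma=m$ and $\sigma(\xx,\nn)$ is a polynomial in $\nn\cdot\xx$ for some $\nn\in\C^2\setminus\{0\}$, then $\nn$ is normal to one of the sides.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be barycentric coordinates, and write covectors as $\sum\xi_j\,dx_j$. Then $\sigma$ becomes a form $S$ of degree $e=\deg\sigma$ in $(x_j)$ and degree $m$ in $(\xi_j)$. It is unchanged when the same constant is added to all the $\xi_j$. By \eqref{eq.adm}, in each monomial of $S$ the exponent of $\xi_j$ is at most twice that of $x_j$.

The substitution $x_j=U_j^2$, $\xi_j=W_j/U_j$ therefore gives a polynomial of bidegree $(2e-m,m)$ in $(U,W)$, invariant under $W\mapsto W+\lambda U$. It is a highest weight vector of weight $2e-2m$ for the action of $SL_2$ on the pair $(U,W)$. Hence $e\ge m$.

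If $e=m$, this polynomial is $SL_2$-invariant. By the first fundamental theorem \cite{Wey}, it is a form $F$ of degree $m$ in the three minors $U_jW_k-U_kW_j=U_jU_k(\xi_k-\xi_j)$. The symmetries $(U_j,W_j)\mapsto(-U_j,-W_j)$ show that $F$ is unchanged when two of its arguments change sign.

Let $\nn=\sum n_j\,dx_j$ be normal to no side. Then $c=(n_3-n_2,\,n_1-n_3,\,n_2-n_1)$ has no zero coordinate, and
\[
S(x_1,x_2,x_3;\nn)=F(c_1U_2U_3,\ c_2U_3U_1,\ c_3U_1U_2).
\]
By hypothesis the left side is a form of degree $m$ in $\sum x_j$ and $\sum n_jx_j$. So it vanishes to order $m$ at $(x_j)=c$. Near that point the three arguments of $F$ are local coordinates. Thus $F$ vanishes to order $m$ at a point with no zero coordinate.

The points where $F$ vanishes to order $m$ form a linear subspace. This subspace is stable under the sign changes, so it is all of $\C^3$. Hence $F=0$, a contradiction.
\end{proof}

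\begin{proposition}\label{prop.degree}
A nonzero symbol of order $m$ that is admissible along $C_A$ has degree at least $m$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\ne0$ is admissible and $\deg\sigma<m$. Put $k=\deg C_A$.

{\it Step 1: $k\le3$.} We use Hilbert's theorem on null forms: if all homogeneous $SL_2$-invariants of positive degree vanish on a nonzero binary form of degree $m$, then it has a root of multiplicity greater than $m/2$ \cite[Ch.~4, \S1]{GIT}.

Suppose first that some invariant $I$ of degree $r \geq 1$ gives a nonzero polynomial $I(\sigma(\xx,\cdot))$. Its degree is less than $rm$. In local coordinates it is, up to a unit, a combination of products $Q_{a_1}\cdots Q_{a_r}$ with $\sum a_j=rm/2$. So it vanishes along $C_A$ to order at least $rm/4$, and $k<4$.

Otherwise $\sigma$ has a root of multiplicity $j>m/2$ over the algebraic closure of $\C(x,y)$. This root is unique, hence rational. Thus $\sigma=(v_1\xi+v_2\eta)^j\tilde\sigma$ with $v_1,v_2$ coprime polynomials, and $R=\tilde\sigma(\xx;-v_2,v_1)$ is a nonzero polynomial. With $e=\deg v$ we have
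\[
\deg R<m-(2j-m)e .
\]
At a generic point of a component of $C_A$, choose coordinates with $v=\partial_u$ if $v$ is tangent to the component, and $v=\partial_t$ if it is not. By \eqref{eq.adm}, $R$ vanishes there to order at least $(m-j)/2$ in the first case and $j/2$ in the second. Let $k'$ be the total degree of the components of the second kind. Comparing degrees gives
\[
(m-j)\Big(\frac k2-2\Big)+(2j-m)\Big(\frac{k'}2+e-1\Big)<0 .
\]
If $e=0$ then $k'\ge2$, because parallel lines together with one further line bound no region. So the second term is nonnegative, and again $k<4$.

{\it Step 2.} Suppose that $C_A$ has at most one singular point. For $\xxi$ in a nonempty open subset of $\R^2$, both extrema of $\xxi\cdot\xx$ on $\overline A$ are attained at smooth points. So \eqref{eq.pencil} holds. A nonzero polynomial of that form has degree $m$, hence $\sigma=0$.

The remaining possibilities are a triangle, which is excluded by Lemma~\ref{lem.triangle}, and an irreducible conic with a line meeting it at two points $P_1,P_2$. In the latter case, let $\xxi$ be normal to the conic at a generic point $P$. Consider the pencil of conics through $P_1$ and $P_2$ that are tangent to the given conic at $P$. Its generic member is irreducible. By Lemma~\ref{lem.local}(b,c), $\sigma(\cdot,\xxi)$ has at least $m+m/2+m/2>2\deg\sigma$ zeros on this member, counted with multiplicity. B\'ezout's theorem gives $\sigma(\cdot,\xxi)=0$, and hence $\sigma=0$.
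\end{proof}

It follows that $\deg\sigma_A=l=m$. From now on, everything proved for $(A,\sigma_A,C_A)$ also holds for $(B,\sigma_B,C_B)$, with $\xx$ and $\xxi$ exchanged. The two symbols have the same top part
\[
p=\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}\xx^\alpha\xxi^\beta\ne0 .
\]

\subsection{The branches at infinity}

An \emph{asymptotic direction} of a curve is a complex projective zero of the top homogeneous part of its reduced equation. It is counted with multiplicity. The next lemma links the two curves. Complex linear changes of coordinates are allowed in it. We write
\[
\sigma_A=\sum_{a=0}^mq_a(x,y)\,\xi^a\eta^{m-a},\qquad\theta=x\xi .
\]
We denote by $\sigma^0$ the sum of the monomials of $\sigma_A$ in which $x$ and $\xi$ have the same exponent.

\begin{lemma}\label{lem.inf}
Let $\nn$ be an asymptotic direction of $C_B$ of multiplicity $\mu$, and choose coordinates with $\nn=(0,1)$.
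\begin{enumerate}
\item[\rm(a)] $\sigma_A(\xx,\nn)=q_0$ is a polynomial in $\nn\cdot\xx=y$ alone.
\item[\rm(b)] If $\mu\ge2$, then $\deg_xq_a\le a$ for all $a$. Moreover, there are a rational number $\gamma<1$ and polynomials $B_j$ such that
\begin{equation}\label{eq.s0B}
\sigma^0=\sum_{j\ge0}B_j(y+\gamma\theta/\eta)\,\theta^{2j}\eta^{m-2j}.
\end{equation}
\item[\rm(c)] If $\sigma^0$ is a nonzero constant multiple of $\theta^m$, then $\mu\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $f_B(\xi,\eta)=0$ has $\mu$ distinct solutions $\xi=\psi_j(\eta)=o(\eta)$, which are convergent Puiseux series at $\eta=\infty$. For (a), put $\Delta=1$. For (b) and (c), put $\Delta=\psi_2-\psi_1$, choosing a pair whose difference has the largest order of growth. In both cases $\Delta\sim\Delta_0\eta^\gamma$ with $\Delta_0\ne0$ and $\gamma<1$.

In the coordinates $t=(\xi-\psi_1)/\Delta$ and $u=\eta$, expand
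\[
D'=\sum_{r,b}u^rL_{r,b}(t,\partial_t)\,\partial_u^b .
\]
The $L_{r,b}$ have polynomial coefficients. By Proposition~\ref{prop.log}, Lemma~\ref{lem.1d} applies to each of them at $t=0$. In cases (b) and (c) it also applies at $t=1$.

Give the weight $1$ to $\xi$ and $\eta$, and the weight $0$ to $\partial_\xi$ and $\partial_\eta$. The \emph{leading form} of an operator is its part of highest weight, with $x,y$ written for $-i\partial_\xi,-i\partial_\eta$. Commutators lower the weight, so leading forms multiply. The leading form of $D'$ is $\sigma_A$. Since $\partial_t=\Delta\partial_\xi$ and $\partial_u=\partial_\eta+(\psi_1'+t\Delta')\partial_\xi$, the leading forms of $u$, $t$, $-i\partial_t$, $-i\partial_u$ are
\[
\eta,\qquad \Delta_0^{-1}\eta^{-\gamma}\xi,\qquad \Delta_0\eta^\gamma x,\qquad y+\gamma\theta/\eta .
\]
These are algebraically independent. The monomial $u^rt^j\partial_t^a\partial_u^b$ has weight
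\[
r+a+(1-\gamma)(j-a).
\]
So every monomial in the expansion of $D'$ has weight at most $m$, and $\sigma_A$ is the sum of the leading forms of those of weight $m$.

(a) Suppose that a monomial of weight $m$ has $j=0$. Then $r=m$, so $L_{r,b}$ has constant coefficients. Its order is zero by Lemma~\ref{lem.1d}. Thus $\sigma_A|_{\xi=0}$ does not involve $x$.

(b) If $L_{r,b}$ has order $n$, its leading coefficient is divisible by $(t^2-t)^{\lceil n/2\rceil}$. Hence $r+n\le m$. Equality requires $n$ to be even and this coefficient to have degree exactly $n$. It follows that a monomial of weight $m$ has $j\ge a$, and that $j=a$ occurs only when $a=n$ is even. Both assertions follow from this.

(c) Assume $\mu\ge3$. The operators $L_{r,b}$ that contribute to the principal symbol of $D'$ have order $n=m-b$, so $r\le b$. One with $r=b$ contributes to $\sigma^0$ a nonzero multiple of $\theta^{m-b}(y\eta+\gamma\theta)^b$. By hypothesis this happens for $b=0$ and for no other $b$. Therefore
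\[
\sigma_B=\sum_{n=0}^m(t^2-t)^{\lceil n/2\rceil}R_n(t,u)\,\tau^n(u\omega)^{m-n},
\]
where $m$ is even. As $u\to\infty$ with $t$ bounded, $R_m\to c\ne0$ and $R_n\to0$ for $n<m$.

The third branch is $t=t_3(u)$, a bounded Puiseux series different from $0$ and $1$. Put $\varepsilon=t_3^2-t_3$. Then $ut_3'=O(\varepsilon)$. On this branch, at the conormal $(\tau,\omega)=(1,-t_3')$, we find $\sigma_B=\varepsilon^{m/2}(c+o(1))\ne0$. This contradicts Lemma~\ref{lem.local}(a).
\end{proof}

\begin{corollary}\label{cor.axes}
Suppose that $p=P(x\xi,y\eta)$ for a binary form $P$, and that $p$ is not a multiple of $(x\xi+y\eta)^m$. Then $C_A$ and $C_B$ have no asymptotic directions other than $(1,0)$ and $(0,1)$.
\end{corollary}

\begin{proof}
For an asymptotic direction $(n_1,n_2)$ of $C_B$, Lemma~\ref{lem.inf}(a) gives $P(n_1x,n_2y)=c\,(n_1x+n_2y)^m$. So $n_1n_2=0$. The case of $C_A$ is symmetric.
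\end{proof}

\subsection{Multiple asymptotic directions}

Call a region a \emph{product} if it has the form $E_1\times E_2$ in some real linear coordinates.

\begin{lemma}\label{lem.S}
If $\sigma_A$ has type {\rm(S)}, then $A$ is a product.
\end{lemma}

\begin{proof}
Here $\sigma^0=\theta^m$. Suppose that $(0,1)$ is the only asymptotic direction of $C_B$. By Lemma~\ref{lem.inf}(c), $C_B$ is then a parabola or at most two parallel lines. None of these bounds a region.

So there is an asymptotic direction $(1,n_2)$. By Lemma~\ref{lem.inf}(a), $f$ is a polynomial in $x+n_2y$. As $f$ is real, so is $n_2$. Hence $\{f<0\}$ is a strip and $A$ is a product.
\end{proof}

\begin{lemma}\label{lem.real}
If $C_B$ has a real multiple asymptotic direction, then $A$ is a product.
\end{lemma}

\begin{proof}
Take this direction to be $(0,1)$, in real coordinates. Type (R) is excluded by Lemma~\ref{lem.inf}(a), because the generator of a rotation group has no real eigenvector. By Lemma~\ref{lem.S} we may assume that $\sigma_A$ is not degenerate.

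{\it Step 1.} Let $x=\phi_j(y)$, $1\le j\le N$, be the local roots of $f_A$ for generic $y$. Since $A$ is bounded, $N\ge2$. Put $w=\phi_2-\phi_1$, $t=(x-\phi_1)/w$ and $u=y$. Then
\[
\tau=w\xi,\qquad\omega=\eta+(\phi_1'+tw')\xi .
\]
By Lemma~\ref{lem.inf}(b), $\sigma_A$ is a polynomial in $\xi$, $x\xi$, $\eta$ with coefficients depending on $y$. So it is such a polynomial in $\tau$, $t\tau$, $\omega$, and $\deg_tQ_a\le a$ in \eqref{eq.adm}. Since $(t^2-t)^{\lceil a/2\rceil}$ divides $Q_a$, we obtain
\begin{equation}\label{eq.chord}
\sigma_A=\sum_jc_j(y)\big((x-\phi_1)(x-\phi_2)\xi^2\big)^j\,\omega^{m-2j}.
\end{equation}
If $N\ge3$, apply Lemma~\ref{lem.local}(a) and \eqref{eq.even} on $x=\phi_3(y)$. They give $\sigma_A=c_0\omega^m$, which is degenerate. So $N=2$. In particular $\phi_1+\phi_2$ and $w^2$ are rational functions of $y$.

{\it Step 2.} Let $j_0$ be the least index with $c_{j_0}\ne0$. Put $c=c_{j_0}$ and $h=m-2j_0$. We have $h\ge1$, since $\sigma_A$ is not degenerate. The function $c(y)$ is the coefficient of $\theta^{m-h}\eta^h$ in $\sigma_A$, so it is a polynomial of degree at most $h$. By \eqref{eq.chord},
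\[
\sigma^0=\sum_jc_j(y)\,\theta^{2j}\big(\eta+\theta w'/w\big)^{m-2j}.
\]
Comparing the two lowest powers of $\theta$ here and in \eqref{eq.s0B} gives
\begin{equation}\label{eq.width}
h\,w'/w=\gamma\,c'/c .
\end{equation}
So at each point the order of $w^2$ is $2\gamma/h$ times the order of $c$.

{\it Step 3.} Let $y_-$ and $y_+$ be the extreme values of $y$ on $\overline A$. Just inside each of them, the horizontal section of $A$ is the interval between $\phi_1$ and $\phi_2$. So these functions remain bounded there.

If $w(y_\pm)=0$, then $c(y_\pm)=0$ by \eqref{eq.width}. If $w(y_\pm)\ne0$, then the line $y=y_\pm$ is a component of $C_A$, and $c$ vanishes at $y_\pm$ to order at least $h/2$ by \eqref{eq.adm}. Thus $c$ vanishes at both points, and therefore $\gamma\ge0$. If $\gamma>0$, then $w^2$ is a polynomial of degree at most $2\gamma<2$ that vanishes at both points. This is impossible.

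Hence $\gamma=0$, the width $w$ is constant, and $c$ is a constant multiple of $((y-y_-)(y-y_+))^{h/2}$. The function $\phi_1$ is now rational. The coefficient of $\theta^{m-h}\xi\eta^{h-1}$ in \eqref{eq.chord} is $hc\phi_1'$, which must be a polynomial of degree at most $h$. So $\phi_1'$ is bounded at infinity and can have poles only at $y_\pm$. It has none there, since $\phi_1$ is bounded. Hence $\phi_1$ is affine. The curve $C_A$ consists of two parallel lines and some horizontal lines, and $A$ is a product.
\end{proof}

\begin{proposition}\label{prop.product}
Suppose that one of $\sigma_A,\sigma_B$ has type {\rm(S)}, or that one of $C_A,C_B$ has a real multiple asymptotic direction. Then case {\rm 3} of Theorem~\ref{thm.main} holds.
\end{proposition}

\begin{proof}
By the last two lemmas, one of the regions is a product. Its curve has real multiple asymptotic directions, so the other region is a product as well.

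Write $A=E_1\times E_2$, where $E_j$ has $N_j\ge2$ endpoints. If $q_a\ne0$, admissibility gives
\[
N_1\lceil a/2\rceil+N_2\lceil(m-a)/2\rceil\le\deg q_a\le m .
\]
So $a$ and $m-a$ are even, the top part of $q_a$ is a multiple of $x^ay^{m-a}$, and $N_1=2$ if $a>0$. Thus $p$ is a form in $(x\xi)^2$ and $(y\eta)^2$.

By Corollary~\ref{cor.axes}, $B=F_1\times F_2$ in the dual coordinates. After exchanging the axes if necessary, $p$ contains a monomial with $a>0$. Then $E_1$ is an interval, and so is $F_1$ by the same count.
\end{proof}

For the rest of this section we assume that the hypothesis of Proposition~\ref{prop.product} fails.

\begin{lemma}\label{lem.parab}
No branch of $C_A$ or $C_B$ is tangent to the line at infinity.
\end{lemma}

\begin{proof}
In suitable coordinates, such a branch is $x=\phi(y)\sim cy^\nu$ with $c\ne0$ and $0<\nu<1$. This Puiseux series has a conjugate different from itself, so its asymptotic direction is multiple. That direction is therefore not real.

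Suppose then that one of the curves, say $C_B$, has a non-real multiple direction $\nn$. The conjugate direction $\bar\nn$ is multiple too. Choose coordinates with $\nn=(0,1)$ and $\bar\nn=(1,0)$, so that the real points satisfy $y=\bar x$ and $\eta=\bar\xi$.

Lemma~\ref{lem.inf}(b), applied to both directions, shows that $p$ is a form in $x\xi$ and $y\eta$. It also shows that $p$ is a polynomial in $\theta^2$ and $y\eta+\gamma\theta$. Since $\gamma\ne1$, \eqref{eq.even} shows that $p$ is not a multiple of $(\theta+y\eta)^m$. By Corollary~\ref{cor.axes}, the asymptotic directions of both curves are exactly $(1,0)$ and $(0,1)$. This conclusion is symmetric in $A$ and $B$, so it remains to exclude a branch $x=\phi(y)$ of $C_A$ as above.

By Lemma~\ref{lem.inf}(a), $q_0=q_0(y)$ and $q_m=q_m(x)$. These two polynomials have conjugate coefficients, since $\sigma_A$ is real. Lemma~\ref{lem.local}(a) gives
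\[
q_m(\phi(y))=q_0(y)\,\phi'(y)^m .
\]
If they are nonzero, of degree $s\le m$, this implies $|\phi(y)/y|^{s-m}\to\nu^m<1$. That is absurd, because $\phi(y)/y\to0$. Hence $q_0=q_m=0$.

By Lemma~\ref{lem.local}(a) again, $\sigma_A$ vanishes on $C_A$. So $\sigma_A=f_A\,\xi\eta\,\tilde\sigma$ for a symbol $\tilde\sigma$ of order $m-2$. Condition \eqref{eq.adm} says that the weighted order of vanishing of a symbol is at least its order, where $t,\omega,\tau,u$ have the weights $2,1,0,0$. This weighted order is additive on products. It equals $2$ for $f_A$. It equals $0$ for $\xi$ and $\eta$, since the components of $C_A$ are real and so none of them is a level line of $x$ or $y$. Thus $\tilde\sigma$ is admissible, and Proposition~\ref{prop.degree} gives $\deg f_A\le2$. A conic with two asymptotic directions is not tangent to the line at infinity.
\end{proof}

\subsection{Conics and lines}

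\begin{lemma}\label{lem.conic}
If $\sigma_A$ is not of type {\rm(R)}, then $C_A$ is an ellipse or a union of pairwise non-parallel lines.
\end{lemma}

\begin{proof}
Consider a component of $C_A$ that is not a line. By Lemma~\ref{lem.parab}, its number of tangents in a generic direction is the degree of its dual curve. This degree is at least $2$, with equality only for a conic. By Lemma~\ref{lem.tangents}, $C_A$ therefore consists of lines and at most one conic, which is not a parabola. Real asymptotic directions are simple, so no line is parallel to another line or to an asymptote of the conic. If the conic is the only component, it bounds a region and is an ellipse.

Suppose that $C_A$ contains both the conic and a line $\ell$. In complex affine coordinates the conic is $f=x^2+y^2-1=0$. If $\ell$ is not tangent to it, let $P$ be one of the two intersection points. If $\ell$ is tangent, consider a maximal segment of $\ell\cap\partial A$. Its two ends are singular points of $C_A$, so one of them is a point $P$, off the conic, where $\ell$ crosses another line. In both cases $P\ne0$, and Lemma~\ref{lem.local}(c) applies at $P$.

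Put $\rho(\xx,\xxi)=x\eta-y\xi$. For generic $\xxi$, formula \eqref{eq.pencil} shows that $\sigma_A(\cdot,\xxi)$ is a product of $\lfloor m/2\rfloor$ members of the pencil spanned by $f$ and $\rho^2$, multiplied by $\rho$ if $m$ is odd. Here $\rho(P,\xxi)\ne0$. The only member that vanishes at $P$ is
\[
g=\rho(P,\xxi)^2f-f(P)\rho^2 ,
\]
and it vanishes there to order one. So $m$ is even and $\sigma_A=c(\xxi)g^{m/2}$ with $c$ rational.

By Lemma~\ref{lem.local}(a), the restriction of $\sigma_A$ to $\ell$ is a function of $\xx$ times $(\mathbf e\cdot\xxi)^m$, where $\mathbf e$ is the direction of $\ell$. If $f(P)=0$, it follows that $\sigma_A$ is a constant multiple of $f^{m/2}(\mathbf e\cdot\xxi)^m$. This is degenerate, contrary to our assumptions. If $\ell$ is tangent, we may take $\ell=\{x=1\}$ and $P=(1,b)$ with $b\ne0$. Then
\[
g|_\ell=(y-b)\,\eta\,\big((y+b)\eta-2by\xi\big).
\]
The last factor is irreducible and involves both $y$ and $\xxi$, which is again a contradiction.
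\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm.main}]
Suppose that one of the curves, say $C_A$, is a union of pairwise non-parallel lines. They bound a region, so three of them form a triangle. By Lemmas~\ref{lem.inf}(a) and~\ref{lem.triangle}, every asymptotic direction of $C_B$ is normal to a side of this triangle. So $C_B$ contains no ellipse. By Lemma~\ref{lem.conic} it consists of at most three lines, hence of exactly three, perpendicular to those sides. By symmetry $C_A$ also consists of three lines. This is case 2.

Otherwise each region is an ellipse or has a symbol of type (R). If both are ellipses, we are in case 1. If not, we may assume that $\sigma_A=(x\eta-y\xi)^m$. The curve $C_B$ is a union of concentric homothetic ellipses. By Lemma~\ref{lem.inf}(a), its asymptotic directions satisfy $n_1^2+n_2^2=0$. So these ellipses are circles, and we are in case 4.
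\end{proof}

\section{The models}\label{sec.models}

\subsection{Generalities}

All the models come from the following criterion, which holds in any dimension.

\begin{proposition}\label{prop.H}
Let $A,B\subset\R^d$ be regions with Lipschitz boundary. Let $H(\xx,\xxi)$ be a polynomial of degree at most two in $\xx$ and at most two in $\xxi$. Suppose that $\nabla_{\xxi}H(\cdot,\xxi)$ is tangent to $\partial A$ almost everywhere for each $\xxi$, and that $\nabla_\xx H(\xx,\cdot)$ is tangent to $\partial B$ almost everywhere for each $\xx$. Then the Weyl quantization $D$ of $H$ is a commuting operator for $(A,B)$.
\end{proposition}

\begin{proof}
Write $H=\sum g^{jk}(\xx)\xi_j\xi_k+\sum v^j(\xx)\xi_j+V(\xx)$ with $g$ symmetric. Up to a term of order zero,
\[
D=-\sum\partial_jg^{jk}\partial_k-i\sum v^j\partial_j .
\]
The field $v$ and the columns of $g$ are tangent to $\partial A$, so they annihilate $\one_A$. Hence $D$ commutes with $\one_A$. The map $D\mapsto D'$ preserves symmetrized products. So $D'$ is the Weyl quantization of $H$ with the roles of $\xx$ and $\xxi$ exchanged, and it commutes with $\one_B$ for the same reason. Now apply Theorem~\ref{thm.reduction}.
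\end{proof}

\subsection{The ellipses, the products and the annuli}

The existence of an operator in these cases is elementary or known (compare \cite{SP,S64,FL}). For two ellipsoids with quadratic equations $f_A$ and $f_B$, take $H=f_A(\xx)f_B(\xxi)$. For $I\times E$ and $J\times F$, take $H=f_I(x)f_J(\xi)$, where $f_I$ and $f_J$ are the quadratic polynomials that vanish at the ends of $I$ and $J$. For rotation invariant regions, take $H=x\eta-y\xi$.

\subsection{The triangle and the simplex}

\begin{theorem}\label{thm.simplex}
Let $d\ge1$ and $c>0$. Put $x_0=1-x_1-\dots-x_d$ and
\[
A=\{x_0>0,\ \dots,\ x_d>0\},\qquad B=\{0<\xi_1<\dots<\xi_d<c\}.
\]
With the convention $\partial_0=0$, the operator
\begin{equation}\label{eq.simplex}
\sum_{0\le j<k\le d}\Big[\Big(\partial_k-\partial_j-\frac{ic}2\Big)\,x_jx_k\,\Big(\partial_k-\partial_j-\frac{ic}2\Big)+\frac{c^2}4\,x_jx_k\Big]
\end{equation}
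is a commuting operator for $(A,B)$.
\end{theorem}

\begin{proof}
Put $G(s)=s(s-c)$ and
\[
\tilde H=\sum_{0\le j<k\le d}x_jx_k\,G(\xi_k-\xi_j),
\]
a polynomial in $2d+2$ independent variables. Let $H$ be its restriction to $\sum x_j=1$, $\xi_0=0$. Up to an additive constant, \eqref{eq.simplex} is the Weyl quantization of $-H$.

The derivative of $x_j$ along $\nabla_{\xxi}H$ is $\partial\tilde H/\partial\xi_j$. This also holds for $j=0$, because $\sum_j\partial\tilde H/\partial\xi_j=0$. This derivative is divisible by $x_j$, so the field is tangent to every face of $A$.

The derivative of $\xi_j$ along $\nabla_\xx H$ is $b_j-b_0$, where
\[
b_j=\frac{\partial\tilde H}{\partial x_j}=\sum_{k=0}^dx_k\,G(|\xi_j-\xi_k|)\qquad\text{on }\overline B .
\]
On the face $\xi_j=\xi_{j+1}$, for $0\le j<d$, we have $b_j=b_{j+1}$. On the face $\xi_d=c$ we have $b_d=b_0$, because $G(c-s)=G(s)$. So this field is tangent to every face of $B$, and Proposition~\ref{prop.H} applies.
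\end{proof}

For $d=2$ the sides of $B$ have the directions $(1,0)$, $(0,1)$ and $(1,1)$, which are the normals to the sides of $A$. Every triangle with these side directions is a translate of $B$ or $-B$ for some $c>0$. By Remark~\ref{rem.sym}, this covers case 2 and completes the proof of Theorem~\ref{thm.main}.

\begin{remark}\rm
The operator \eqref{eq.simplex} is elliptic in $A$. It is formally self-adjoint and has no boundary terms, so $L^2(A)$ has an orthonormal basis of eigenfunctions common to it and to $K$. For $d=1$ these are the prolate spheroidal wave functions, up to a modulation. At $c=0$ the operator becomes the Jacobi operator of the simplex for Lebesgue measure, which belongs to the triangle models of \cite{BOZ}. Up to constants, the function $H$ is also the Hamiltonian of periodic peakons found in \cite{LMT}.
\end{remark}

\subsection{A further model in higher dimension}

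Ellipsoids and simplices are not the only examples when $d>2$. In a space of real rectangular matrices, let $A$ and $B$ be the balls of radii $1$ and $c$ for the operator norm, and take
\[
H(X,\Xi)=\operatorname{tr}\big(\Xi\,\Xi^t+c^2XX^t-X\Xi^tX\Xi^t\big).
\]
At a smooth point $X$ of $\partial A$ the normal is $ef^t$, where $e,f$ are unit vectors with $Xf=e$ and $X^te=f$. Hence $\nabla_\Xi H=2(\Xi-X\Xi^tX)$ is tangent to $\partial A$. The same computation applies to $B$, so Proposition~\ref{prop.H} gives a commuting operator. A classification for $d\ge3$, which we leave open, would have to include such pairs.

\end{document}
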